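# Stability of direct images under Galois covers of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi:X\to Y$ be a finite cover of smooth projective curves. Beauville conjectured that the direct image of a general vector bundle on $X$ is semistable if $Y$ has genus at least $1$, and stable if $Y$ has genus at least $2$. We prove this for every Galois cover, in every rank, degree and characteristic, with no restriction on the ramification. For an arbitrary cover of a complex curve of genus at least $2$, we show that the direct image of a general line bundle is indecomposable, and that it is simple if the monodromy is doubly transitive. The proofs use a divisibility property of the determinant and the derivations of the function field of the Picard variety.

**Contents.** 1. Introduction. 2. The generic direct image. 3. A divisibility theorem. 4. Endomorphisms. 5. Stability. 6. Applications.

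## 1. Introduction

### 1.1. Direct image of a general bundle

**1.1.1.** Let $X$ and $Y$ be smooth connected projective curves over an algebraically closed field $k$. Let $g$ be the genus of $Y$, and let $\pi:X\to Y$ be a finite separable morphism of degree $n$. If $V$ is a vector bundle of rank $r$ on $X$, then $\pi_*V$ is a vector bundle of rank $nr$ on $Y$. The stack of vector bundles on $X$ of given rank and degree is irreducible. A property holds for a *general* bundle if it holds on a nonempty open substack.

Beauville proposed the following statement over the complex numbers; see [Be1] and [Be2, Conjecture 6.5].

**Conjecture.** *For a general bundle $V$ of any rank and degree, $\pi_*V$ is semistable if $g\geq1$ and stable if $g\geq2$.*

**1.1.2.** Beauville [Be1] proved the conjecture for étale covers. For an arbitrary cover with $g\geq 2$, he proved it for line bundles $M$ such that $|\chi(M)|<g+g^2/n$. The case of a general canonical spectral cover goes back to Beauville, Narasimhan and Ramanan [BNR]. Coskun, Larson and Vogt [CLV] proved the conjecture for a cover which is general in a component of the Hurwitz space of $Y$. The analogue for the Frobenius morphism is due to Mehta and Pauly [MP] and to Sun [Su].

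A ramified Galois cover of degree at least $3$ is never simply branched, so it is a special point of its Hurwitz space. Our main result treats all Galois covers, including the wildly ramified ones.

**Theorem A.** *Suppose that $\pi$ is Galois. Let $r\geq1$ and $d\in\mathbb Z$, and let $V$ be a general bundle of rank $r$ and degree $d$ on $X$.*

1. *If $g\geq1$, then $\pi_*V$ is semistable.*
2. *If $g\geq2$, then $\pi_*V$ is stable.*

**1.1.3.** We do not prove the conjecture for arbitrary covers. We do obtain two of its consequences without the Galois hypothesis. Recall that a bundle is *simple* if its only endomorphisms are the scalars.

**Theorem B.** *Suppose that $g\geq2$. Let $M$ be a general line bundle on $X$, of any degree.*

1. *If $\operatorname{char}k=0$ or $\operatorname{char}k>n$, then $\pi_*M$ is indecomposable.*
2. *Suppose that $\operatorname{char}k\neq2$ and that any two sheets of $\pi$ are exchanged by some element of the monodromy group. Then $\pi_*M$ is simple.*

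The condition in assertion 2 holds whenever the monodromy group is doubly transitive.

### 1.2. About the proof

**1.2.1. Determinants.** Theorem A reduces to the case where $V$ is a line bundle and the Galois group is generated by inertia subgroups. We then study the direct image $E$ of the generic line bundle on $X$.

Let $F\subset E$ be a canonically defined subbundle of rank $m$, for instance the first step of the Harder–Narasimhan filtration. The variation of $\det F$ with the line bundle defines a homomorphism of Jacobians $\alpha:J_X\to J_Y$. The symmetries of $E$ force the relation
$$n\,\alpha=m\operatorname{Nm}_\pi .$$
The norm is not divisible by any integer greater than $1$, so $n$ divides $m$. Thus $E$ has no canonical subbundle other than $0$ and $E$. This proves semistability, and shows that $E$ is a direct sum of stable bundles.

**1.2.2. Derivations.** The summands could be permuted by monodromy, so a second argument is needed. We differentiate an endomorphism of $E$ along the tangent vector to $J_X$ defined by a point $x\in X$. The result is an endomorphism with at most a simple pole at $y=\pi(x)$. Its quadratic invariants are functions on $Y$ with at most a double pole at $y$. For $g\geq2$ and general $y$, such functions are constant.

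The vanishing of their leading coefficients singles out one summand of $E$. That summand is canonical, so it is all of $E$. The same identities give Theorem B.

**1.2.3. Remarks.** Using determinants to obtain divisibility constraints is in the spirit of Ramanan's theorem on Poincaré bundles [Ra]. The derivations we use are the KP flows on the Jacobian [Kr1]. That Riemann–Roch obstructs Lax equations with fixed poles on curves of higher genus is well known in the theory of integrable systems; see [Kr2]. The treatment of the étale part of the cover is classical [NR, Be1].

### 1.3. Organization of the article

Section 2 introduces the generic direct image and its symmetries. The divisibility theorem is proved in Section 3. Section 4, which does not use the Galois hypothesis, studies endomorphisms and proves Theorem B. Theorem A is proved in Section 5. Section 6 gives applications to other covers and to strong semistability.

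## 2. The generic direct image

### 2.1. Setting

**2.1.1.** Fix $d\in\mathbb Z$ and put $P=\operatorname{Pic}^d(X)$. Let $K$ be the function field of $P$, let $\Omega$ be a separable closure of $K$, and let $\overline\Omega$ be an algebraic closure of $\Omega$. A Poincaré bundle on $X\times P$ gives a line bundle $L$ on $X_\Omega$. We continue to write $\pi$ for its base changes, and we put
$$E=\pi_*L,\qquad \mathcal A=\operatorname{End}(E).$$
Thus $E$ is a bundle of rank $n$ on $Y_\Omega$, and $\mathcal A$ is a finite-dimensional $\Omega$-algebra.

**Lemma 2.1.** *If $E_{\overline\Omega}$ is semistable, stable, simple or indecomposable, then $\pi_*M$ has the same property for general $M\in P(k)$.*

*Proof.* Since $\pi$ is finite and flat, the bundles $\pi_*M$ form a family over $P$ with geometric generic fibre $E_{\overline\Omega}$. The first three properties are open.

For the last, shrink $P$ so that the endomorphism algebras form a vector bundle whose formation commutes with base change. The idempotents other than $0$ and $1$ form a scheme of finite type over this open set. Its generic fibre is empty, hence so is its general fibre. $\square$

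**2.1.2.** We use the following standard facts; see [HL, §§1.3 and 1.5]. Over any field, a bundle on a smooth projective curve has a unique maximal destabilizing subbundle, and semistability is preserved by field extension. The semistable bundles of a given slope form an abelian category whose objects have finite length. Its simple objects are the stable bundles.

**Lemma 2.2.** *If $E$ is stable on $Y_\Omega$ and $\mathcal A=\Omega$, then $E_{\overline\Omega}$ is stable.*

*Proof.* Let $\Omega'/\Omega$ be a finite extension. The bundle $E_{\Omega'}$ is semistable. Let $F\subset E_{\Omega'}$ be a subbundle of the same slope. Viewed on $Y_\Omega$, it is a subobject of the isotypic object $E\otimes_\Omega\Omega'$. Since $\mathcal A=\Omega$, it equals $E\otimes W$ for an $\Omega$-subspace $W\subset\Omega'$. This subspace is stable under multiplication by $\Omega'$, so it is $0$ or $\Omega'$. $\square$

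### 2.2. Symmetries

**2.2.1.** In this subsection $\pi$ is Galois with group $G$. For $\sigma\in G$ and $A\in J_Y(k)$, let $\tau_{\sigma,A}$ be the automorphism of $P$ given by
$$M\longmapsto\sigma^*M\otimes\pi^*A .$$
A *symmetry* is a triple $(\sigma,A,\gamma)$, where $\gamma$ is a $k$-automorphism of $\Omega$ such that
$$\gamma^*L\simeq\sigma^*L\otimes\pi^*A .$$
Here $\gamma^*$ denotes extension of scalars by $\gamma$.

Every pair $(\sigma,A)$ belongs to a symmetry: extend to $\Omega$ the automorphism of $K$ induced by $\tau_{\sigma,A}$. Every $\gamma\in\operatorname{Gal}(\Omega/K)$ gives a symmetry $(1,\mathcal O_Y,\gamma)$.

Since $\pi\sigma=\pi$, a symmetry gives an isomorphism
$$\gamma^*E\simeq E\otimes A, \tag{2.1}$$
well defined up to a scalar.

**2.2.2.** A vector bundle $F$ on $Y_\Omega$ is called *covariant* if $\gamma^*F\simeq F\otimes A$ for every symmetry $(\sigma,A,\gamma)$.

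The functors $\gamma^*$ and $-\otimes A$ are exact equivalences which preserve ranks and degrees. By (2.1), the following bundles are therefore covariant:

- the maximal destabilizing subbundle of $E$;
- when $E$ is semistable, its *socle*, that is, the sum of its stable subbundles of slope $\mu(E)$.

## 3. A divisibility theorem

Throughout this section, $g\geq1$ and $\pi$ is Galois with group $G$. We also assume:

$$G\text{ is generated by the stabilizers of the points of }X(k). \tag{3.1}$$

### 3.1. Pull-back of line bundles

**3.1.1.** The next lemma is classical in characteristic zero. We give a proof which also applies to wild covers.

**Lemma 3.1.** *The scheme-theoretic kernel of $\pi^*:J_Y\to J_X$ is trivial.*

*Proof.* It suffices to check injectivity on $R$-points for $R=k$ and $R=k[\epsilon]/(\epsilon^2)$. Let $A$ be a line bundle on $Y_R$, and let $s$ be a nowhere vanishing section of $\pi^*A$.

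The group $G$ acts naturally on $\pi^*A$. As $H^0(X_R,\mathcal O)=R$, it acts on $s$ through a character $G\to R^\times$. The stabilizer of a point $x$ acts trivially on the restriction of $\pi^*A$ to $\{x\}\times\operatorname{Spec}R$. Hence the character is trivial on every stabilizer, and by (3.1) it is trivial.

Since $(\pi_*\pi^*A)^G=A$, the section $s$ descends to a trivialization of $A$. $\square$

### 3.2. Rank of a covariant bundle

**3.2.1.** We can now prove the main result of this section.

**Theorem 3.2.** *The rank of a covariant bundle is divisible by $n$. In particular, the only covariant subbundles of $E$ are $0$ and $E$.*

*Proof.* Let $F$ be covariant, of rank $m$ and degree $e$. The class of $\det F$ in $\operatorname{Pic}^e(Y)(\Omega)$ is fixed by $\operatorname{Gal}(\Omega/K)$. It is therefore a $K$-point, that is, a rational map from $P$ to $\operatorname{Pic}^e(Y)$.

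Both varieties are torsors under abelian varieties. This rational map thus extends to a morphism $f$, and there is a homomorphism $\alpha:J_X\to J_Y$ such that
$$f(M\otimes N)=f(M)\otimes\alpha(N)\qquad(M\in P,\ N\in J_X).$$

Taking determinants in $\gamma^*F\simeq F\otimes A$ gives
$$f(\sigma^*M\otimes\pi^*A)=f(M)\otimes A^{\otimes m}.$$
This holds at the generic point of $P$, hence everywhere. Taking first $\sigma=1$ and then $A=\mathcal O_Y$, we obtain
$$\alpha\circ\pi^*=[m],\qquad\alpha\circ\sigma^*=\alpha\quad(\sigma\in G).$$
On $J_X$ we have $\sum_{\sigma\in G}\sigma^*=\pi^*\circ\operatorname{Nm}_\pi$. Consequently
$$n\,\alpha=\alpha\circ\pi^*\circ\operatorname{Nm}_\pi=m\operatorname{Nm}_\pi . \tag{3.2}$$

Identify each Jacobian with its dual by the principal polarization. The dual of $\operatorname{Nm}_\pi$ is then $\pi^*$, so the dual of (3.2) reads
$$\widehat\alpha\circ[n]=\pi^*\circ[m].$$
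The left side vanishes on the group scheme $J_Y[n]$. By Lemma 3.1, so does $[m]$. Hence $J_Y[n]=J_Y[\gcd(m,n)]$.

These group schemes have orders $n^{2g}$ and $\gcd(m,n)^{2g}$. Since $g\geq1$, it follows that $n$ divides $m$. $\square$

## 4. Endomorphisms

In this section $g\geq2$, and $\pi$ is an arbitrary separable cover.

### 4.1. Derivations

**4.1.1.** Let $Y^\circ\subset Y$ be the complement of the branch locus, and put $X^\circ=\pi^{-1}(Y^\circ)$. We call a point $y\in Y^\circ(k)$ *good* if $h^0(Y,\mathcal O_Y(2y))=1$.

All but finitely many points are good. Indeed, if $h^0(\mathcal O_Y(2y))>1$, then $Y$ is hyperelliptic and $y$ is a ramification point of its unique, separable, double cover of $\mathbb P^1$.

For a good point $y$ we have
$$H^0(Y_\Omega,\mathcal O(2y))=\Omega. \tag{4.1}$$

**4.1.2.** A $k$-derivation $\partial$ of $\Omega$ induces a derivation of $\mathcal O_{X_\Omega}$ which vanishes on $\mathcal O_X$. We denote it again by $\partial$, and likewise on $Y_\Omega$.

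**Lemma 4.1.** *Let $x\in X(k)$, and let $z$ be a uniformizer at $x$. There exist a $k$-derivation $\partial$ of $\Omega$ and an additive map of sheaves*
$$\nabla_x:L\longrightarrow L(x)$$
*such that $\nabla_x(fs)=\partial(f)s+f\nabla_x(s)$, and such that $\nabla_x-z^{-1}$ preserves the stalk of $L$ at $x$.*

*Proof.* We first work over $K$. Given $\partial\in\operatorname{Der}_k(K)$, consider the local operators from $L$ to itself which satisfy the Leibniz rule for $\partial$. They form a torsor under $\mathcal O_{X_K}$. Its class is the Kodaira–Spencer class
$$\kappa(\partial)\in H^1(X,\mathcal O_X)\otimes_kK .$$
As $L$ comes from a Poincaré bundle, $\kappa$ is, up to sign, the usual identification of the tangent space of the Picard scheme. In particular it is surjective.

Consider also the local sections $h$ of $\mathcal O_{X_K}(x)$ such that $h-z^{-1}$ is regular at $x$. They form a second torsor under $\mathcal O_{X_K}$. Choose $\partial$ so that the two torsors have opposite classes. Their sum is then trivial, and a global section of it is an operator $\nabla_x$ of the required kind.

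Finally, $\partial$ extends uniquely to the separable algebraic extension $\Omega$, and $\nabla_x$ extends by the Leibniz rule. $\square$

**4.1.3.** Let $y\in Y^\circ(k)$, with uniformizer $z$. The fibre of $E$ at $y$ is a direct sum of lines:
$$E|_y=\bigoplus_{\pi(x)=y}L|_x .$$
Let $\varepsilon_x$ be the projector onto $L|_x$.

For $a\in\mathcal A$, write $a_{xx'}:L|_{x'}\to L|_x$ for the entries of $a(y)$. The diagonal entries $a_{xx}$ and the products $a_{xx'}a_{x'x}$ are elements of $\Omega$.

Pushing forward the operator of Lemma 4.1 gives an operator $\nabla_x:E\to E(y)$ satisfying the Leibniz rule. Near $y$ it has the form
$$\nabla_x=z^{-1}\widetilde\varepsilon_x+\nabla', \tag{4.2}$$
where $\nabla'$ preserves the stalk of $E$. Here $\widetilde\varepsilon_x$ is multiplication by a local section of $\pi_*\mathcal O_X$ with value $1$ at $x$ and $0$ at the other points above $y$. Its value on $E|_y$ is $\varepsilon_x$.

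**Proposition 4.2.** *Let $y$ be a good point.*

1. *For $a\in\mathcal A$ and scalars $c_x\in k$ indexed by $\pi^{-1}(y)$, we have*
$$\sum_{\{x,x'\}}(c_x-c_{x'})^2\,a_{xx'}a_{x'x}=0, \tag{4.3}$$
*where the sum is over the unordered pairs of distinct points above $y$.*
2. *If $e,e'\in\mathcal A$ are orthogonal idempotents, then $e_{xx}e'_{xx}=0$ for every $x$ above $y$.*

*Proof.* 1. The commutator $[\nabla_x,a]$ is $\mathcal O_{Y_\Omega}$-linear. Thus
$$b=\sum_xc_x[\nabla_x,a]$$
is a global section of $\mathcal End(E)(y)$. By (4.2), its polar part is $z^{-1}B$, where
$$B=\Big[\sum_xc_x\varepsilon_x,\ a(y)\Big],\qquad B_{xx'}=(c_x-c_{x'})\,a_{xx'} .$$

The function $\operatorname{tr}(\wedge^2b)$ is a global section of $\mathcal O(2y)$, so it is constant by (4.1). Its coefficient of $z^{-2}$, which is $\operatorname{tr}(\wedge^2B)$, must vanish. Since $B$ has zero diagonal,
$$\operatorname{tr}(\wedge^2B)=-\sum_{\{x,x'\}}B_{xx'}B_{x'x}.$$
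This is the left side of (4.3).

2. As $ee'=e'e=0$, the operators $e\nabla_xe'$ and $e'\nabla_xe$ are $\mathcal O_{Y_\Omega}$-linear. They are global sections of $\mathcal End(E)(y)$, so the trace of their product is constant by (4.1). Its coefficient of $z^{-2}$ is
$$\operatorname{tr}\big(e(y)\,\varepsilon_x\,e'(y)\,\varepsilon_x\big)=e_{xx}e'_{xx}.\qquad\square$$

### 4.2. The diagonal of an endomorphism

**4.2.1.** Put $Z=X^\circ\times_{Y^\circ}X^\circ$, with projections $p_1$ and $p_2$. The entries of an element $a\in\mathcal A$ form a section of the line bundle $\mathcal Hom(p_2^*L,p_1^*L)$ on $Z_\Omega$. Its restriction to the diagonal is a regular function $\delta(a)$ on $X^\circ_\Omega$, with value $a_{xx}$ at $x$.

**Proposition 4.3.** *Every function $\delta(a)$ is constant. The resulting linear form $\delta:\mathcal A\to\Omega$ has the following properties:*

1. *$\delta(1)=1$ and $\operatorname{tr}(a)=n\,\delta(a)$;*
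2. *$\delta(a^2)=\delta(a)^2$;*
3. *$\delta(e)\delta(e')=0$ for orthogonal idempotents $e,e'$.*

*Proof.* In (4.3), take one coefficient $c_x$ equal to $1$ and the others equal to $0$. This gives
$$\sum_{x'\neq x}a_{xx'}a_{x'x}=0,$$
which says that $(a^2)_{xx}=(a_{xx})^2$. There are infinitely many good points, so property 2 holds as an identity of functions on $X^\circ_\Omega$. Property 3 follows in the same way from Proposition 4.2(2).

Thus $\delta(\mathcal A)$ is a finite-dimensional subspace of the function field of $X_\Omega$, and it is closed under squaring. If one of its elements had a pole, the successive squares of that element would have unbounded pole order, which is impossible. So all its elements are constant. Property 1 is now immediate. $\square$

**Remark.** The hypothesis $g\geq2$ is needed. For an étale double cover of a complex elliptic curve and $d=0$, the bundle $E$ is a sum of two line bundles. Each of the two projectors has diagonal $1/2$.

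### 4.3. Proof of Theorem B

**4.3.1. Indecomposability.** We may assume that $n\geq2$, so that $\operatorname{char}k\neq2$. Polarizing Proposition 4.3(2) gives
$$\delta(ab+ba)=2\,\delta(a)\delta(b). \tag{4.4}$$
This identity, and the identity $\operatorname{tr}=n\delta$, extend by linearity to $\mathcal A\otimes_\Omega\overline\Omega=\operatorname{End}(E_{\overline\Omega})$. By induction, $\delta(a^j)=\delta(a)^j$ for all $j\geq1$.

If $\delta(a)=0$, all positive powers of $a$ therefore have trace zero. Since $n!$ is invertible in $k$, Newton's identities show that $a$ is nilpotent.

Every endomorphism of $E_{\overline\Omega}$ is thus a scalar plus a nilpotent. So the only idempotents are $0$ and $1$, and Lemma 2.1 gives assertion 1.

**4.3.2. Simplicity.** Let $a\in\mathcal A$ satisfy $\delta(a)=0$. We must show that $a=0$.

The left side of (4.3) is a polynomial in the $c_x$ which vanishes identically. Its coefficient of $c_xc_{x'}$ is $-2a_{xx'}a_{x'x}$. Since $\operatorname{char}k\neq2$, we get
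$$a_{xx'}a_{x'x}=0 \tag{4.5}$$
for all distinct points $x,x'$ above a good point.

Let $Z'$ be a component of $Z$ other than the diagonal. By the hypothesis on the monodromy, the involution $\iota(x,x')=(x',x)$ preserves $Z'$. Let $s$ be the section on $Z'_\Omega$ given by the entries of $a$. By (4.5), the product $s\cdot\iota^*s$ vanishes at infinitely many points. The curve $Z'_\Omega$ is integral, so $s=0$.

All entries of $a$ are therefore zero. Hence $\mathcal A=\Omega$, and Lemma 2.1 gives assertion 2. $\square$

## 5. Stability

In this section $\pi$ is Galois with group $G$.

### 5.1. Groups generated by inertia

**5.1.1.** We first combine the results of Sections 3 and 4.

**Theorem 5.1.** *Assume (3.1). Then $E_{\overline\Omega}$ is semistable if $g\geq1$, and stable if $g\geq2$.*

The proof takes up §§5.1.2–5.1.5.

**5.1.2. Semistability.** The maximal destabilizing subbundle of $E$ is nonzero and covariant. By Theorem 3.2 it equals $E$. This proves the first assertion.

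From now on $g\geq2$. The socle of $E$ is also nonzero and covariant, so it equals $E$. Thus $E$ is a direct sum of stable bundles on $Y_\Omega$ of the same slope, and
$$\mathcal A=\prod_{i=1}^s\operatorname{Mat}_{m_i}(D_i),$$
where the $D_i$ are finite-dimensional division algebras over $\Omega$. As $\Omega$ is separably closed, each $D_i$ is a purely inseparable field extension of $\Omega$. In characteristic zero this means that $D_i=\Omega$.

By Proposition 4.3(2), $\delta$ takes the value $0$ or $1$ on every idempotent. By properties 1 and 3, in a family of orthogonal idempotents with sum $1$, exactly one has $\delta=1$.

**5.1.3. There is one isotypic component.** Let $e\in\mathcal A$ be the unique primitive central idempotent with $\delta(e)=1$.

A symmetry $(\sigma,A,\gamma)$ induces a $\gamma$-semilinear ring automorphism $a\mapsto a^\gamma$ of $\mathcal A$, through
$$\operatorname{End}(E)\longrightarrow\operatorname{End}(\gamma^*E)\simeq\operatorname{End}(E\otimes A)=\operatorname{End}(E).$$
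The isomorphism (2.1) comes from an isomorphism of line bundles on $X_\Omega$. It therefore respects the decompositions into lines of §4.1.3, up to the permutation $\sigma$. Since $\delta(a)$ is a constant function, we obtain
$$\delta(a^\gamma)=\gamma(\delta(a)).$$

By uniqueness, $e^\gamma=e$. Hence $\gamma^*(eE)\simeq eE\otimes A$, and $eE$ is a nonzero covariant subbundle. Theorem 3.2 gives $e=1$. We may thus write $\mathcal A=\operatorname{Mat}_m(D)$.

**5.1.4. The multiplicity is one.** Suppose that $m\geq2$, and let $u_{ij}$ be the matrix units. After renumbering, we have $\delta(u_{11})=1$ and $\delta(u_{22})=0$.

For every $t\in\Omega$, the elements $u_{11}+tu_{12}$ and $u_{11}+tu_{21}$ are idempotents. The value of $\delta$ on them lies in $\{0,1\}$, and $\Omega$ is infinite. Hence $\delta(u_{12})=\delta(u_{21})=0$.

The element
$$t\,u_{11}+t\,u_{12}+(1-t)\,u_{21}+(1-t)\,u_{22}$$
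is also an idempotent, and $\delta$ takes the value $t$ on it. This is a contradiction when $t\notin\{0,1\}$. So $m=1$, which means that $E$ is stable on $Y_\Omega$ and $\mathcal A=D$.

**5.1.5. Conclusion.** It remains to show that $D=\Omega$ when $k$ has characteristic $p>0$. Otherwise there is an element $a\in D\setminus\Omega$ with $a^p\in\Omega$.

We have $\delta(a^p)=\delta(a)^p$. This is Proposition 4.3(2) if $p=2$, and it follows from its polarization (4.4) if $p$ is odd. Therefore
$$a^p=\delta(a^p)=\delta(a)^p .$$
As $D$ is a field, $a=\delta(a)\in\Omega$, a contradiction.

Thus $\mathcal A=\Omega$. Lemma 2.2 completes the proof of Theorem 5.1. $\square$

### 5.2. Proof of Theorem A

**5.2.1. Line bundles.** Let $I\subset G$ be the subgroup generated by the stabilizers of the points of $X(k)$. It is normal. Put $Y_1=X/I$, and factor $\pi$ as
$$X\xrightarrow{\ \pi_1\ }Y_1\xrightarrow{\ \rho\ }Y .$$
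The cover $\pi_1$ satisfies (3.1), and $\rho$ is étale and Galois with group $G/I$. The genus of $Y_1$ is at least $g$.

Let $M$ be a general line bundle of degree $d$ on $X$, and put $W=\pi_{1*}M$. By Theorem 5.1 and Lemma 2.1, $W$ is semistable if $g\geq1$ and stable if $g\geq2$. We have
$$\rho^*\pi_*M\simeq\bigoplus_{\sigma\in G/I}\sigma^*W . \tag{5.1}$$
The right side is semistable, so $\pi_*M$ is semistable.

Suppose now that $g\geq2$. A nontrivial element $\sigma\in G/I$ acts nontrivially on $J_{Y_1}$. Otherwise, summing its powers would show that $J_{Y_1}$ is the image of the Jacobian of $Y_1/\langle\sigma\rangle$. This is impossible, because that quotient has smaller genus by the Hurwitz formula.

Consequently $\sigma$ acts nontrivially on every component of $\operatorname{Pic}(Y_1)$. The norm is surjective, so
$$\det W=\operatorname{Nm}_{\pi_1}(M)\otimes\det(\pi_{1*}\mathcal O_X)$$
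is general in its component. The summands in (5.1) are therefore pairwise nonisomorphic stable bundles.

A subbundle of $\pi_*M$ of the same slope pulls back to a sum of some of these summands. That sum is invariant under $G/I$, which permutes the summands transitively. It is thus zero or everything, and $\pi_*M$ is stable.

**5.2.2. Higher rank.** We construct a Galois cover of $Y$ of degree $r$ which is linearly disjoint from $X$.

Let $t\in k(Y)$ be a uniformizer at a point $y_0$ over which $\pi$ is étale. In characteristic zero, adjoin $t^{1/r}$ to $k(Y)$. In characteristic $p$, write $r=r'p^s$ with $p\nmid r'$. Adjoin $t^{1/r'}$ and, if $s>0$, a root of $w^{p^s}-w=t^{-1}$.

In each case we obtain an abelian extension of degree $r$ which is totally ramified at $y_0$. Since $k(X)$ is unramified at $y_0$, the two extensions are linearly disjoint. Their compositum defines a cover $q:X'\to X$ of degree $r$ such that $\pi q$ is Galois.

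Let $M'$ be a general line bundle on $X'$ of degree $d-\deg q_*\mathcal O_{X'}$. Then $V=q_*M'$ has rank $r$ and degree $d$. By §5.2.1, the bundle
$$\pi_*V=(\pi q)_*M'$$
is semistable if $g\geq1$ and stable if $g\geq2$. These conditions on $V$ are open, so they hold for a general bundle. This proves Theorem A. $\square$

## 6. Applications

### 6.1. Other covers

**6.1.1.** We can allow an inseparable part. Sun's theorem [Su] states that direct image by the Frobenius morphism of a curve preserves semistability in genus at least $1$, and stability in genus at least $2$.

**Corollary 6.1.** *Theorem A holds for every finite morphism $X\to Y$ such that the extension $k(X)/k(Y)$ is normal.*

*Proof.* Such a morphism is a Galois cover followed by a purely inseparable morphism. The latter is a composite of Frobenius morphisms. Apply Theorem A and then Sun's theorem. $\square$

**6.1.2.** For a separable cover which is not Galois, we obtain the conjecture in certain ranks.

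**Corollary 6.2.** *Let $h$ be the degree over $X$ of the Galois closure of $\pi$. The conclusions of Theorem A hold for $\pi$ in every degree and every rank divisible by $h$.*

*Proof.* Apply Theorem A to the Galois closure, push the general bundle forward to $X$, and use openness as in §5.2.2. $\square$

For example, this covers all even ranks when the monodromy is the dihedral group acting on the vertices of a polygon.

### 6.2. Strong semistability

**6.2.1.** In positive characteristic, semistability need not be preserved by Frobenius pull-back. The divisibility argument gives the following complement.

**Corollary 6.3.** *Suppose that $g\geq1$, that $\operatorname{char}k=p>0$, and that $\pi$ is Galois of degree prime to $p$. Let $\varphi:Y'\to Y$ be a finite purely inseparable morphism of smooth curves. Then $\varphi^*\pi_*M$ is semistable for a general line bundle $M$ of any degree.*

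*Proof.* First assume (3.1). Let $F$ be the maximal destabilizing subbundle of $\varphi^*E$, and let $m$ be its rank. For every symmetry we have $\gamma^*F\simeq F\otimes\varphi^*A$.

The proof of Theorem 3.2 then gives a homomorphism $\alpha:J_X\to J_{Y'}$ with $n\alpha=m\,\varphi^*\circ\operatorname{Nm}_\pi$. Dually,
$$\widehat\alpha\circ[n]=\pi^*\circ[m]\circ\operatorname{Nm}_\varphi .$$
The degree of $\varphi$ is prime to $n$, so $\operatorname{Nm}_\varphi$ maps $J_{Y'}[n]$ onto $J_Y[n]$. By Lemma 3.1, $[m]$ kills $J_Y[n]$. Hence $n$ divides $m$, and $F=\varphi^*E$. We conclude by openness.

In general, use the notation of §5.2.1. Apply the case just treated to $\pi_1$ and to the purely inseparable morphism $Y'\times_YY_1\to Y_1$. The pull-back of (5.1) to $Y'\times_YY_1$ is then semistable. Hence so is $\varphi^*\pi_*M$. $\square$

In particular, if $k$ is uncountable, then $\pi_*M$ is strongly semistable for very general $M$.
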